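\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\lra}{\longrightarrow}
\newcommand{\Time}{\mathit{Time}}
\newcommand{\Dmax}{D_{max}}
\newcommand{\Ascr}{\mathcal{A}}
\newcommand{\Bscr}{\mathcal{B}}
\newcommand{\Cscr}{\mathcal{C}}
\newcommand{\Sscr}{\mathcal{S}}
\newcommand{\Tscr}{\mathcal{T}}
\newcommand{\runin}[1]{\smallskip\noindent\emph{#1}\quad}

\title{Order, Density, and Polynomial Space\\
in the Analysis of Distance-Bounding Protocols}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Protocols that infer distances from round trip times admit attacks that
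are visible only when time is dense. Kanovich, Ban Kirigin, Nigam, Scedrov
and Talcott introduced a multiset rewriting model for such protocols, and
proved that its reachability problem is PSPACE-complete for balanced
actions and facts of bounded size. Their proof builds a symbolic rewriting
system on the integer and decimal parts of timestamps. We give a short,
self-contained proof of the same theorem that needs no such system. It
rests on one lemma about the order of finitely many points on the line.
The lemma shows both that equivalent configurations behave alike and that
every configuration has an equivalent one with short timestamps, so the
original rules can be run on ordinary binary numbers. We also derive, in a
few lines, their formula for the probability of the attack
in-between-ticks.
\end{abstract}

\section{Introduction}

Some security protocols draw conclusions about the physical world from the
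timing of their messages. In a distance bounding protocol~\cite{BC}, a
verifier $V$ and a prover $P$ exchange
\[
\begin{array}{l}
V \lra P : \mathit{challenge}\\
P \lra V : \mathit{response}
\end{array}
\]
and $V$ accepts $P$ as being nearby if the round trip takes at most a fixed
time $R$. The verifier's clock is discrete, while messages may leave and
arrive at any instant. Kanovich \emph{et al.}~\cite{K15,K17} showed that
this mismatch can lead $V$ to accept a prover who is too far away. They
called this the \emph{attack in-between-ticks}.

To analyze such attacks they introduced multiset rewriting with real
timestamps and fresh values. Their main theorem says that reachability in
this model is PSPACE-complete when actions are balanced and facts have
bounded size. The difficult half is the upper bound. Their proof represents
a configuration by a \emph{circle-configuration}, which records the
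differences between the integer parts of the timestamps and the order of
their decimal parts. Actions are translated to this representation, the
passage of time becomes eight rewrite rules, and the resulting system is
shown to agree with the original one.

Our starting point is to record, for each fact, the date on which it was
created. Every time constraint then compares two members of a finite set of
\emph{marks}, which are dates plus small natural numbers. Moreover, a new
date is never earlier than an existing one. So if two configurations have
their marks in the same order, a new date in the first can be matched in
the second by a mark, by the midpoint of two marks, or by the last mark
plus one. This is Lemma~\ref{lem:ext}, and we use it twice. Applied along a
plan, it shows that the two configurations behave alike. Applied to the
dates of one configuration, from the earliest to the latest, it rewrites
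them with few bits. Savitch's Theorem then finishes the proof. Timestamps
are never split into integer and decimal parts, and no rule is translated.

Section~\ref{sec:example} illustrates the idea and Section~\ref{sec:msr}
fixes the model. Section~\ref{sec:prob}, which is independent of the rest,
gives a short proof of the probabilistic theorem of~\cite{K17}. The proof
of the main theorem occupies Sections~\ref{sec:dated}
and~\ref{sec:complex}. Section~\ref{sec:related} compares it with earlier
work and says where its ingredients come from.

\section{A Motivating Example}
\label{sec:example}

Consider the following run from~\cite{K17}, with $R=3$. The challenge is
sent at time $1.7$ and recorded at time $2$. The response arrives at time
$4.9$ and is recorded at time $5$. The verifier accepts since $5\le 2+3$,
and is wrong to do so since $4.9>1.7+3$.

Only the order of these numbers matters. Had the challenge been sent at
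time $1.5$, we could reproduce the attack by letting the response arrive
anywhere between $1.5+3$ and $5$, for instance at the midpoint $4.75$.

Choosing midpoints costs one more bit at each step, which is too much when
a plan is exponentially long. However, a configuration with $m$ facts
remembers at most $m$ dates. We can therefore rebuild these dates from
scratch after every step, and this takes fewer than $m$ midpoints.

\section{Multiset Rewriting with Dense Time}
\label{sec:msr}

We recall the model of~\cite{K17}. Fix a finite first-order typed alphabet
$\Sigma$ and, for each type, an infinite list of further constants called
\emph{nonces}. A \emph{fact} is an atomic formula, and its \emph{size} is
the number of symbol occurrences in it. A \emph{configuration} is a multiset
\[
\{\,\Time@t_1,\ F_2@t_2,\ \ldots,\ F_m@t_m\,\}
\]
of ground facts with non-negative real \emph{timestamps}. The special fact
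$\Time$ occurs exactly once and carries the current time.

\subsection{Actions and Constraints}

The \emph{Tick} action $\Time@T\lra \Time@(T+\varepsilon)$ advances the
current time by any real $\varepsilon>0$. All other actions are
\emph{instantaneous}. We consider \emph{balanced} ones, which consume as
many facts as they create:
\[
\begin{array}{l}
\Time@T,\ \mathcal{W},\ F_1@T_1,\ldots,F_n@T_n\ \mid\ \Cscr\ \lra\\[2pt]
\qquad\exists\vec X.\,[\,\Time@T,\ \mathcal{W},\
Q_1@(T+d_1),\ldots,Q_n@(T+d_n)\,].
\end{array}
\]
Here $\mathcal{W}$ is a multiset of facts stamped with time variables, and
the $d_j$ are natural numbers. The guard $\Cscr$ is a set of
\emph{constraints}
\[
T'>T''\pm c\qquad\text{or}\qquad T'=T''\pm c,
\]
where $c$ is a natural number and $T',T''$ are time variables of the
left-hand side. We regard a repeated time variable as an equality
constraint.

An instance of the action applies to a configuration if its left-hand side
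matches distinct occurrences of facts, its guard is true, and the variables
$\vec X$ are replaced by \emph{fresh} values, that is, by distinct nonces
absent from the configuration. The occurrences matched by the $F_j$ are
then replaced by the facts $Q_j@(T+d_j)$.

\subsection{Goals and the Reachability Problem}

A \emph{goal} is a multiset of facts stamped with time variables, together
with constraints on these variables. A \emph{goal configuration} is one
that contains an instance of the multiset satisfying the constraints.
Actions and goals do not name particular nonces.

\begin{definition}
A \emph{reachability problem} $\Tscr$ consists of an initial configuration
$\Sscr_0$, a set of actions and a goal. It asks for a \emph{plan}, that is,
a sequence of steps from $\Sscr_0$ to a goal configuration.
\end{definition}

Throughout, $m$ is the number of facts in $\Sscr_0$, and hence in every
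configuration of a plan. Only facts of size at most $k$ are allowed, so a
configuration contains at most $mk$ nonces. The natural number $\Dmax\ge2$
bounds the timestamps of $\Sscr_0$ and all constants $c$ and $d_j$ in
$\Tscr$. There is no bound on the length of a plan, on its duration, or on
the number of nonces it creates.

\section{Attack In-Between-Ticks: The Probability of Error}
\label{sec:prob}

In the probabilistic model of~\cite[Section~4]{K17}, the bound $R$ is an
integer and the true round trip time is $R+h$ for a given $h>0$. The
challenge leaves at time $s_0$ and the response arrives at time $s_1$. The
verifier records these events in the following clock cycles, at times $r_0$
and $r_1$:
\[
s_0=1+X,\qquad r_0=2+Y,\qquad s_1=s_0+R+h,\qquad
r_1=\lfloor s_1\rfloor+1+Z.
\]
The variables $X,Y,Z$ are independent and uniform on $[0,\frac12]$. Let
$p_{error}(R,h)$ be the probability that the verifier accepts, that is,
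that $r_1-r_0\le R$.

\begin{theorem}[\cite{K17}]
The probability $p_{error}(R,h)$ equals $\frac12$ for $0<h\le\frac12$,
equals $1-h$ for $\frac12<h<1$, and equals $0$ for $h\ge1$.
\end{theorem}

\begin{proof}
We have $r_1-r_0-R=\lfloor X+h\rfloor+(Z-Y)$. The first summand is a
natural number and the second is at least $-\frac12$. So the verifier
accepts exactly when $X+h<1$ and $Z\le Y$. These events are independent,
and the second has probability $\frac12$. Hence
$p_{error}(R,h)=\frac12\Pr[X<1-h]$, which takes the stated values.
\end{proof}

\section{Dated Configurations}
\label{sec:dated}

\subsection{Marks}

Put $K=2\Dmax$. For $n\ge0$, let $G_n$ be the set of integer multiples of
$2^{-n}$ in the interval $[0,\,n(K+1)]$. Thus
$\{0\}=G_0\subseteq G_1\subseteq\cdots$.

\begin{definition}
The \emph{marks} of a tuple of reals $b=(b_1,\ldots,b_p)$ are the numbers
$b_i+c$ with $c\in\{0,\ldots,K\}$. Two tuples of the same length are
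\emph{similar}, written $b\approx b'$, if their marks are in the same
order:
\[
b_i+c\le b_j+e\quad\text{iff}\quad b'_i+c\le b'_j+e
\qquad\text{for all $i,j$ and all $c,e\in\{0,\ldots,K\}$.}
\]
\end{definition}

Similarity is an equivalence relation, and similar tuples also agree on
strict inequalities and equalities between marks. Two similar tuples stay
similar if we delete, repeat or permute coordinates in the same way in
both.

\begin{lemma}
\label{lem:ext}
Let $b\approx b'$ be non-empty tuples and let $x\ge\max b$. Then there is
$x'$ with $(b,x)\approx(b',x')$. If the entries of $b'$ lie in $G_n$, then
$x'$ can be taken in $G_{n+1}$.
\end{lemma}

\begin{proof}
By similarity, $f(b_i+c)=b'_i+c$ is a well-defined increasing bijection
from the marks of $b$ to the marks of $b'$. As $x$ is not below the least
mark, we may set
\[
x'=\begin{cases}
f(u) & \text{if $x$ is a mark $u$,}\\
\frac12\bigl(f(u)+f(v)\bigr) & \text{if $u<x<v$ for consecutive marks $u,v$,}\\
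f(u)+1 & \text{if $x$ exceeds the greatest mark $u$.}
\end{cases}
\]
Then $x'$ compares with every $f(w)$ exactly as $x$ compares with the mark
$w$. In particular, $x'\ge\max b'$.

It remains to compare a new mark $x+c$ with an old mark $b_j+e$. If
$c\le e$, this is the comparison of $x$ with the mark $b_j+(e-c)$, which we
have just matched. If $c>e$, then $x+c>b_j+e$ and $x'+c>b'_j+e$. Hence
$(b,x)\approx(b',x')$.

If the entries of $b'$ lie in $G_n$, its marks are multiples of $2^{-n}$ in
$[0,\,n(K+1)+K]$, and so $x'\in G_{n+1}$.
\end{proof}

\begin{corollary}
\label{cor:short}
Every tuple of $m$ reals is similar to a tuple with entries in $G_{m-1}$.
\end{corollary}

\begin{proof}
We may assume $b_1\le\cdots\le b_m$. Start from $(b_1)\approx(0)$ and add
$b_2,\ldots,b_m$ in turn by Lemma~\ref{lem:ext}.
\end{proof}

For example, with $K=4$ the tuple $(0,\ 0.3,\ 1.71,\ 1000)$ is rebuilt as
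$(0,\ 0.5,\ 1.75,\ 6.75)$.

The hypothesis $x\ge\max b$ cannot be dropped. With $K=4$ we have
$(0,8)\approx(0,9)$, but $x=4$ has no counterpart. Timestamps may lie in
the future, so we do not apply the lemma to them. We apply it to dates of
creation.

\subsection{Rewrite Rules and Plans with Dates}

\begin{definition}
A \emph{dated configuration} $\Ascr$ is a sequence of $m$ triples
$(F_i,b_i,d_i)$, each consisting of a fact, a real \emph{date} and a
\emph{delay} in $\{0,\ldots,\Dmax\}$, such that
\[
F_1=\Time,\qquad d_1=0,\qquad b_1=\max_i b_i,
\]
and such that $\{F_i@(b_i+d_i):1\le i\le m\}$ is a configuration. We say
that $\Ascr$ \emph{denotes} this configuration, and call $\Ascr$ a
\emph{goal} if it denotes a goal configuration.
\end{definition}

The initial configuration $\{\Time@t_1,F_2@t_2,\ldots,F_m@t_m\}$ is denoted
by the sequence $\Ascr_0$ of the triples $(\Time,t_1,0)$ and
$(F_i,\,t_i-\Dmax,\,\Dmax)$ for $i\ge2$.

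A step $\Ascr\lra\Bscr$ is a step of the denoted configuration, written
down as follows. A Tick increases $b_1$. An instantaneous action writes
each created fact $Q_j@(T+d_j)$ as the triple $(Q_j,b_1,d_j)$, in the
position of the $j$-th consumed fact. Thus $\Tscr$ has a plan if and only
if some goal is reachable from $\Ascr_0$.

\begin{definition}
Two dated configurations are \emph{equivalent}, written
$\Ascr\sim\Ascr'$, if their tuples of dates are similar, their tuples of
delays are equal, and there is a type-preserving permutation $\pi$ of the
nonces with $F'_i=F_i\pi$ for all $i$.

A dated configuration is \emph{reduced} if its dates lie in $G_{m-1}$ and
its nonces are among the first $mk$ of their types. It is \emph{small} if
the same holds with $G_m$ and $2mk$.
\end{definition}

Reduced dated configurations are small. By Corollary~\ref{cor:short} and a
renaming of nonces, \emph{every dated configuration is equivalent to a
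reduced one}.

\begin{lemma}
\label{lem:sim}
Let $\Ascr\sim\Ascr'$.
\begin{enumerate}
\item[(a)] If $\Ascr$ is a goal, then so is $\Ascr'$.
\item[(b)] If $\Ascr\lra\Bscr$, then the same action gives a step
$\Ascr'\lra\Bscr'$ with $\Bscr\sim\Bscr'$. If $\Ascr'$ is reduced, then
$\Bscr'$ can be taken small.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $b,b'$ be the tuples of dates and let $\pi$ be the renaming. Move the
constant of a constraint to the side on which it is added. The constraint
then compares $b_i+d_i$ with $b_j+d_j+c$ for some positions $i,j$. Both
numbers are marks, because $d_j+c\le K$. So the same constraints hold at
the same positions of $\Ascr$ and $\Ascr'$. Consequently, if the goal or
the guarded left-hand side of an action matches certain positions of
$\Ascr$, it matches the same positions of $\Ascr'$, with terms renamed by
$\pi$. This proves~(a).

For (b), suppose first that the step is a Tick to time $x>b_1=\max b$.
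Lemma~\ref{lem:ext} gives $x'$ with $(b,x)\approx(b',x')$, and in
particular $x'>b'_1$. The Tick to $x'$ yields $\Bscr'\sim\Bscr$. If
$\Ascr'$ is reduced, we can take $x'\in G_m$, so that $\Bscr'$ is small.

Suppose now that the step is instantaneous. Apply to $\Ascr'$ the same
instance, renamed by $\pi$, at the same positions. Its fresh values are
fresh for $\Ascr'$, since $\pi$ is a permutation. The two steps write the
same delays, and they copy the first date into the same positions. Hence
$\Bscr\sim\Bscr'$, and $\Bscr'$ has no new dates. Finally, we are free to
change $\pi$ on nonces absent from $\Ascr$, and at most $mk$ of these occur
in $\Bscr$. If $\Ascr'$ is reduced, we send them to nonces numbered
$mk+1,\ldots,2mk$ in their types, and then $\Bscr'$ is small.
\end{proof}

\begin{remark}
One may also require that a fresh value has never occurred earlier in the
plan. This does not change reachability: replay a given plan by
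Lemma~\ref{lem:sim}(b), each time letting $\pi$ send the fresh values to
nonces not used so far.
\end{remark}

\section{Complexity Results}
\label{sec:complex}

\runin{Access to the Problem}
The bound of~\cite[Section~7]{K17} does not mention the number of actions,
because tests for goals and for valid transitions are assumed to be given.
We work in the same generality, and access $\Tscr$ through the facts of
$\Sscr_0$ and three tests.
\begin{enumerate}
\item[(T1)] Is a given configuration a goal configuration?
\item[(T2)] In a given configuration, does some applicable instance of an
action consume given occurrences and create given facts with given delays?
\item[(T3)] How does $t_i-t_j$ compare with a given integer, where $t_i$
and $t_j$ are timestamps of $\Sscr_0$?
\end{enumerate}
The hypotheses of~\cite{K17} supply these tests in space polynomial in $m$,
$k$ and $\log\Dmax$. There, (T1) and (T2) take as input the
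circle-configuration of the given configuration, which is obtained from
binary timestamps by sorting. The answers to (T3) can be read from the
circle-configuration of $\Sscr_0$, with which the algorithm of~\cite{K17}
starts. In particular, the initial timestamps may be arbitrary reals.

A small dated configuration consists of $m$ facts of at most $k$ symbols,
$m$ dates from $G_m$, and $m$ delays. It can therefore be written with
\[
N=O\bigl(m\,(k\log(|\Sigma|mk)+m+\log\Dmax)\bigr)
\]
bits, where $|\Sigma|$ counts the symbols and types of the alphabet.

\runin{PSPACE-Completeness}
The only outside result that we use is Savitch's Theorem~\cite{Sav}, in the
following form. Suppose that the vertices of a directed graph are strings
of $N$ bits, and that vertices and edges can be recognized in space $\tau$.
Then whether there is a path between two given vertices can be decided
deterministically in space $O(N^2+\tau)$.

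\begin{theorem}
\label{th:main}
Let $\Tscr$ be a reachability problem with balanced actions and parameters
$m$, $k$ and $\Dmax$. Suppose that the tests (T1)--(T3) run in space $\tau$
on arguments of $O(N)$ bits. Then $\Tscr$ can be decided deterministically
in space $O(N^2+\tau)$. In particular, over a fixed alphabet, if $\tau$ is
polynomial in $m$, $k$ and $\log\Dmax$, then so is the space needed to
decide $\Tscr$.
\end{theorem}

\begin{proof}
Let $\Gamma$ be the graph whose vertices are the small dated
configurations, with an edge from $\Ascr$ to $\Bscr$ whenever
$\Ascr\lra\Bscr$ or $\Ascr\sim\Bscr$. We claim that $\Tscr$ has a plan if
and only if $\Gamma$ has a path from a vertex equivalent to $\Ascr_0$ to a
goal.

Suppose that $\Ascr_0\lra\Ascr_1\lra\cdots\lra\Ascr_n$ ends in a goal.
Choose a reduced $\Ascr_i^*\sim\Ascr_i$ for each $i$. By
Lemma~\ref{lem:sim}(b), there are steps $\Ascr_{i-1}^*\lra\Bscr_i$ with
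$\Bscr_i$ small and $\Bscr_i\sim\Ascr_i$. Then
\[
\Ascr_0^*\lra\Bscr_1\sim\Ascr_1^*\lra\Bscr_2\sim\Ascr_2^*\lra\cdots
\lra\Bscr_n\sim\Ascr_n^*
\]
is a path in $\Gamma$, and $\Ascr_n^*$ is a goal by
Lemma~\ref{lem:sim}(a).

Conversely, take such a path. Each of its vertices is equivalent to a dated
configuration reachable from $\Ascr_0$. Indeed, this holds for the first
vertex, it is preserved along $\sim$ by transitivity, and it is preserved
along $\lra$ by Lemma~\ref{lem:sim}(b). The last vertex is a goal, so a
goal is reachable from $\Ascr_0$ by Lemma~\ref{lem:sim}(a). This proves the
claim.

Vertices, edges and admissible endpoints can all be recognized in space
$O(N+\tau)$. For $\Ascr\sim\Bscr$, compare the delays, check that the facts
agree up to a type-preserving bijection of their nonces, and run through
all pairs of marks with binary counters. For equivalence to $\Ascr_0$, do
the same using (T3). Ticks are recognized by inspection. For an
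instantaneous step, try each set of positions as the rewritten ones and use
(T2). For goals, use (T1). Now apply Savitch's Theorem to each admissible
pair of endpoints in turn.
\end{proof}

\begin{corollary}
Reachability for balanced actions is PSPACE-complete when the actions and
the goal are listed explicitly, the initial timestamps are rational,
numbers are written in binary, and $k$ is written in unary.
\end{corollary}

\begin{proof}
Test (T3) is rational arithmetic. For (T1) and (T2), try all assignments of
the facts of the goal, or of the left-hand side of an action, to positions.
For each assignment, match the terms and evaluate the constraints. This
takes polynomial space, so Theorem~\ref{th:main} gives membership.

Hardness is the usual encoding of a Turing machine and makes no use of
time. Take any language in PSPACE and a one-tape machine that decides it.
Assume that on input $w$ the machine stays within cells $1,\ldots,p$, where
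$p$ is polynomial in $|w|$, and that it accepts by entering the state
$q_{acc}$ on cell~$1$. Write $j$ for the term $s^j(z)$. Let $C_a(j)$ say
that cell $j$ holds $a$, and let $H_q(j)$ say that the head is on cell $j$
in state $q$. The initial configuration lists $\Time$, the head and the $p$
cells, all with timestamp $0$. For each instruction
$(q,a)\mapsto(q',a',e)$, where $e$ is the move of the head, and each $j$
with $1\le j\le p$ and $1\le j+e\le p$, take the balanced action
\[
\Time@T,\ H_q(j)@T_1,\ C_a(j)@T_2\ \lra\
\Time@T,\ H_{q'}(j+e)@T,\ C_{a'}(j)@T.
\]
Facts have size at most $k=p+2$. Instantaneous steps are exactly the moves
of the machine, so the goal $\{H_{q_{acc}}(1)@T\}$ is reachable if and only
if $w$ is accepted.
\end{proof}

\section{Related and Future Work}
\label{sec:related}

Kanovich \emph{et al.}~\cite{K15,K17} are the closest predecessors. The
model and the results reproved here are theirs. So is the outline of
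identifying configurations that satisfy the same constraints and then
applying Savitch's Theorem. The pool of $2mk$ nonce names comes from the
earlier paper~\cite{K14}. The difference lies in the treatment of time.
Their development proves that steps respect the equivalence, by cases on
decimal parts. It then defines circle-configurations, shows how to evaluate
constraints and perform actions on them, gives eight rules for the passage
of time, proves a correspondence with concrete steps in both directions,
and counts the symbolic states. Here Lemma~\ref{lem:ext}, its corollary and
Lemma~\ref{lem:sim} take the place of all of this. Their later work on
non-critical reachability~\cite{K18} also relies on circle-configurations.
For the probability of error, \cite{K17} first determines the whole
distribution of the measured round trip time, which Section~\ref{sec:prob}
avoids.

Alur and Dill~\cite{AD} proved that reachability in timed automata is in
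PSPACE by means of regions, which also record integer parts and the order
of fractional parts. Similarity is a form of region equivalence with
constraints on differences of clocks, and it is classical that such
equivalences are bisimulations. One could obtain the upper bound by
translating $\Tscr$ into an exponentially large timed automaton and
exploring its regions on the fly. That proof would contain the region
construction and the translation, and ours needs neither.

Storing the time of the last reset instead of the value of a clock goes
back at least to Fribourg~\cite{Fri}, and underlies the timed register
automata of Boja\'nczyk and Lasota~\cite{BL}. Our dates are an instance of
this device. Clemente, Lasota and Pi\'orkowski~\cite{CLP} use the same
semantics, define regions by the constraints they satisfy, and work with
increasing bijections of the reals that commute with adding one. The map
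$f$ in Lemma~\ref{lem:ext} is a finite analogue of such a bijection. Being
defined only on marks, it can also shorten long gaps between dates.

The choice of $x'$ in Lemma~\ref{lem:ext} is the extension step of Cantor's
back-and-forth argument for dense orders. Ferrante and Rackoff~\cite{FR}
used midpoints as test points, and rationals of bounded size as witnesses,
to decide the theory of real addition with order. What the present paper
adds is the observation that, for dates of creation, this one step gives
both the bisimulation and the short representatives, so that no symbolic
transition system has to be built.

We have not treated the non-critical reachability problem of~\cite{K18}, in
which forbidden configurations must be avoided even in the middle of a
Tick. It would be interesting to prove that result in the same way.

\end{document}
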